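\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Relations among class numbers of binary cubic forms]
{A short proof of the relations among\\
Dirichlet series of binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

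\begin{abstract}
Ohno, Taniguchi and Wakatsuki classified the $\mathrm{SL}_2(\Z)$-invariant
lattices of binary cubic forms, and found which of the associated Dirichlet
series satisfy relations of Ohno--Nakagawa type.
We give a short proof of their theorem, including a proof of the
Ohno--Nakagawa theorem on which it rests.
The main step compares the orders of a cubic algebra with those of
$\Q\times E$, where $E$ is its quadratic resolvent.
At a prime where the cubic algebra is not a field the comparison is a
bijection, and at the other primes both sides equal the same geometric sum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Class numbers of integral binary cubic forms have been studied since
Eisenstein. Shintani \cite{shintani} made them the coefficients of Dirichlet
series, for which he obtained a meromorphic continuation and a functional
equation. This note concerns the exact relations among these series.

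We write
\[
V_\Q=\{x=au^3+bu^2v+cuv^2+dv^3\mid a,b,c,d\in\Q\}
\]
and identify $x$ with $(a,b,c,d)$. The group $\Gamma=\mathrm{SL}_2(\Z)$ acts
by linear substitution and preserves the discriminant
\[
P(x)=b^2c^2+18abcd-4ac^3-4b^3d-27a^2d^2 .
\]
Let $\Gamma_x$ be the stabilizer of $x$.

\begin{defn}
For a $\Gamma$-invariant lattice $L\subset V_\Q$, let
\[
\tilde\xi_\pm(L,s)=\sum_{x\in\Gamma\backslash L,\ \pm P(x)>0}
\frac{1}{\#\Gamma_x\,|P(x)|^{s}} .
\]
\end{defn}

Shintani's lattices are $L_1=\Z^4$ and $L_2=\{x\in L_1\mid b,c\in3\Z\}$.
Their series are related as follows.

\begin{thm}[Ohno \cite{ohno}, Nakagawa \cite{nakagawa}]\label{thm:ON}
\[
\tilde\xi_-(L_1,s)=3^{3s}\tilde\xi_+(L_2,s),\qquad
\tilde\xi_+(L_1,s)=3^{3s-1}\tilde\xi_-(L_2,s).
\]
\end{thm}

Our aim is to give a short proof of the main theorem of Ohno, Taniguchi and
Wakatsuki \cite[Theorem 1.3]{otw}, in the following form.

\begin{thm}\label{thm:main}
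\begin{enumerate}
\item
Up to scaling there are exactly ten $\Gamma$-invariant lattices in $V_\Q$,
the lattices $L_1,\dots,L_{10}$ of Theorem \ref{thm:lattices}.
\item
For $i=7$ and $i=9$,
\[
\tilde\xi_-(L_i,s)=3^{3s}\tilde\xi_+(L_{i+1},s),\qquad
\tilde\xi_+(L_i,s)=3^{3s-1}\tilde\xi_-(L_{i+1},s).
\]
\item
The eight series $\tilde\xi_\pm(L_i,s)$, $3^{3s}\tilde\xi_\pm(L_{i+1},s)$
$(i=3,5)$ are linearly independent over $\C$. Thus $L_3,\dots,L_6$ satisfy no
relation as in {\rm(2)}, and in particular
$\tilde\xi_-(L_3,s)\neq3^{3s}\tilde\xi_+(L_4,s)$.
\end{enumerate}
\end{thm}

In \cite{otw}, part (1) is proved by a case analysis over each $\Z_p$, part (2)
is deduced from Theorem \ref{thm:ON}, and part (3) is read off a computer
table. We keep their deduction of (2), which uses $P$ modulo $8$. We prove (1)
by one reduction modulo $6$, and (3) with four explicit forms. Part (2) is
in fact equivalent to Theorem \ref{thm:ON}, by \eqref{eq:h78} below. The real
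difficulty therefore lies in that theorem, and we prove it as well.

Several proofs of Theorem \ref{thm:ON} are known. Nakagawa \cite{nakagawa}
describes the forms in $L_2$ by ideals of quadratic orders, and those in $L_1$
by cubic rings and class field theory. O'Dorney \cite{od1} and Gao \cite{gao}
streamlined this plan. To match the two descriptions, O'Dorney first reduces to
cubefree conductor by a recursion. Gao combines the formula of Datskovsky and
Wright \cite{dw} for the number of orders with a relation between full and
truncated $L$-series of quadratic orders. A later proof of O'Dorney \cite{od2},
valid over all number fields, uses Poisson summation on adelic Galois
cohomology and a reflection identity at each place. That paper also reports a
proof by Marinescu.

We follow Nakagawa's plan too, and \cite{gao,od1} are the closest earlier
works. What is new, as far as we know, is the way the two sides are matched.
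We write the class number of $L_2$ as a character sum over the lattices $J$ in
a quadratic algebra $E$ which are \emph{closed under multiplication}. Through
$J\mapsto\Z\oplus J$, these lattices are just the orders of the cubic algebra
$\Q\times E$. Hence nothing has to be computed at a prime where the cubic
algebra under comparison is not a field. At a prime where it is a field, its
orders are the sublattices of given index in one fixed lattice. We need no
recursion, no Datskovsky--Wright formula, no $L$-series and no Galois
cohomology, and the primes $2$ and $3$ require no separate treatment.
Apart from textbook algebraic number theory, we quote only the Delone--Faddeev
correspondence and, like all the proofs above, class field theory.

\medskip

The plan of the paper is the following. Section \ref{sec:lattices} lists the
invariant lattices. In Section \ref{sec:relations} we prove part (3) of
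Theorem \ref{thm:main} and reduce part (2) to Theorem \ref{thm:ON}. The latter
is proved in Section \ref{sec:ON}. Section \ref{sec:prooflattices}, which is
independent of Sections \ref{sec:relations} and \ref{sec:ON}, shows that the
list of lattices is complete.

\medskip

\noindent{\bf Notations.}
Lattices have full rank. The group $\mathrm{GL}_2$ acts on forms by
$(gx)(u,v)=(\det g)^{-1}x((u,v)g)$. We write $\N$ for the norm, $\ord$ for the
valuation of $\Q_p$, $\A_k$ for the adele ring of $k$, and $\mu_3$ for the group
of complex cube roots of unity. Identities of Dirichlet series are proved
coefficient by coefficient.

\section{Classification of invariant lattices}\label{sec:lattices}

We number the lattices as in \cite{otw}.

\begin{thm}\label{thm:lattices}
Every $\Gamma$-invariant lattice in $V_\Q$ is a rational multiple of exactly
one of the following, and all of these are invariant:
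\begin{align*}
L_1&=\Z^4, & L_2&=\{x\in L_1\mid b,c\in3\Z\},\\
L_3&=\{x\in L_1\mid b+c\in2\Z\}, & L_4&=L_5\cap L_2,\\
L_5&=\{x\in L_1\mid a,d,b+c\in2\Z\}, & L_6&=L_3\cap L_2,\\
L_7&=\{x\in L_1\mid a+b+c,\ b+c+d\in2\Z\}, & L_8&=L_9\cap L_2,\\
L_9&=\{x\in L_1\mid a+b+d,\ a+c+d\in2\Z\}, & L_{10}&=L_7\cap L_2.
\end{align*}
\end{thm}

The proof is postponed to Section \ref{sec:prooflattices}. Here we record the
reductions modulo $2$. Put
\begin{align*}
A&=L_7/2L_1=\{0,\ (0,1,1,0),\ (1,1,0,1),\ (1,0,1,1)\},\\
B&=L_9/2L_1=\{0,\ (1,1,1,0),\ (0,1,1,1),\ (1,0,0,1)\}.
\end{align*}
The nonzero elements of $A$ are $uv(u+v)$ and the two irreducible cubic forms
over $\F_2$. Those of $B$ are the products of $u^2+uv+v^2$ with $u$, $v$ and
$u+v$. If $A_0$ is the line spanned by $uv(u+v)$, then
\[
L_5/2L_1=A_0,\qquad L_3/2L_1=A_0\oplus B,\qquad L_1/2L_1=A\oplus B.
\]
Also, $L_2/3L_1$ consists of the cubes of linear forms over $\F_3$. These
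descriptions show that all ten lattices are invariant.

\section{Relations of the Dirichlet series}\label{sec:relations}

Since $27$ divides $P(x)$ for $x\in L_2$, the following normalization is
convenient.

\begin{defn}
For $x\in L_i$, let $D_i(x)=P(x)$ if $i$ is odd and $D_i(x)=-P(x)/27$ if $i$ is
even. For $D\in\Q^\times$, let
\[
h_i(D)=\sum_{x\in\Gamma\backslash L_i,\ D_i(x)=D}\frac1{\#\Gamma_x}.
\]
\end{defn}

For odd $i$ we then have
\[
\tilde\xi_\pm(L_i,s)=\sum_{n\geq1}\frac{h_i(\pm n)}{n^s},\qquad
3^{3s}\tilde\xi_\pm(L_{i+1},s)=\sum_{n\geq1}\frac{h_{i+1}(\mp n)}{n^s}.
\]
So Theorem \ref{thm:ON} and Theorem \ref{thm:main} (2) are the cases $i=1$ and
$i=7,9$ of
\begin{equation}\label{eq:reflection}
h_{i+1}(D)=\begin{cases}3h_i(D)&(D>0),\\ h_i(D)&(D<0).\end{cases}
\end{equation}

The first part of the next lemma is \cite[Proposition 3.5]{otw}. Discriminants
modulo $32$ are studied in more detail in \cite{ot}.

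\begin{lem}\label{lem:cong}
\begin{enumerate}
\item
We have
\begin{align*}
L_7&=2L_1\amalg\{x\in L_1\mid P(x)\equiv1\bmod 8\},\\
L_9&=2L_1\amalg\{x\in L_1\mid P(x)\equiv5\bmod 8\}.
\end{align*}
\item
If $x\in L_3$ and $P(x)$ is even, then $P(x)\equiv0\bmod16$ or
$P(x)\equiv20\bmod32$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $P(x)\equiv(ad+bc)^2+4(ac+bd+ad)\bmod8$. The number $ad+bc$ is odd
on exactly six classes modulo $2$, the nonzero elements of $A$ and $B$. The
number $ac+bd+ad$ is even on those of $A$ and odd on those of $B$.

(2) Modulo $2$, the form $x$ is $0$, $u^3$, $v^3$ or $(u+v)^3$. After applying
an element of $\Gamma$ we may write $x=(a,2b,2c,2d)$ with integers $a,b,c,d$.
Then
\[
P(x)/4\equiv4bc(bc+ad)+5(ad)^2\bmod8 .
\]
This is divisible by $4$ if $ad$ is even, and is $5$ modulo $8$ if $ad$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(2)}, granting Theorem \ref{thm:ON}]
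On $L_2$ we have $P\equiv5D_2\bmod32$. Intersecting Lemma \ref{lem:cong} (1)
with $L_2$ gives
\begin{align*}
L_8&=2L_2\amalg\{x\in L_2\mid D_2(x)\equiv1\bmod8\},\\
L_{10}&=2L_2\amalg\{x\in L_2\mid D_2(x)\equiv5\bmod8\}.
\end{align*}
Since $P(2x)=16P(x)$, for $j=1,2$ and every integer $D\neq0$ we get
\begin{equation}\label{eq:h78}
h_{6+j}(D)=\begin{cases}h_j(D)&(D\equiv1\bmod8),\\
h_j(D/16)&(\text{otherwise}).\end{cases}
\end{equation}
The same holds for $h_{8+j}$ with $D\equiv5\bmod8$. Hence
\eqref{eq:reflection} for $i=1$ implies it for $i=7,9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(3)}]
Lemma \ref{lem:cong} and the inclusions $L_6\subset L_3$, $L_5\subset L_7$,
$L_4\subset L_{10}$ give the middle column of the table below. The last column
comes from the forms $(1,0,-6,2)$, $(1,0,0,2)$ in $L_6\subset L_3$ and the forms
$(0,3,3,0)$, $(0,3,3,2)$ in $L_4\subset L_5$.
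\[
\begin{array}{c|l|l}
i&\text{possible values of $D_i$ outside $16\Z$}&\text{two values attained}\\
\hline
3&1\bmod4,\quad 20\bmod32&756,\ -108\\
6&1\bmod4,\quad 4\bmod32&4,\ -28\\
5&1\bmod8&81,\ -135\\
4&5\bmod8&5,\ -3
\end{array}
\]
Each row has one attained value of each sign. If $D$ is one of them, then $D$
is not attained in any lower row, and $-D$ is not attained in any row. So the
coefficients of $|D|^{-s}$ in the eight series
$\sum_n h_i(\pm n)n^{-s}$, for these eight values of $D$, form a triangular
matrix with nonzero diagonal.
\end{proof}

\section{Proof of Theorem \ref{thm:ON}}\label{sec:ON}

Fix an integer $D\neq0$. Let $E=\Q[\tau]/(\tau^2-D)$, a quadratic field or
$\Q\times\Q$, with conjugation $z\mapsto\bar z$, maximal order $\OO_E$ and
discriminant $d_E$. Put $E_p=E\otimes\Q_p$. Let $r=1$ if $E$ is a real quadratic
field, let $r'=1$ if $E=\Q\times\Q$, and let each be $0$ otherwise.

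A lattice $I\subset E$ is an invertible ideal of its multiplier ring
$\OO(I)=\{z\in E\mid zI\subset I\}$. Indeed, after scaling we have
$I=\Z+\Z\theta$, where $a\theta^2+b\theta+c=0$ with coprime integers $a,b,c$.
Then $\OO=\Z+\Z a\theta$ is a ring with $\OO I=I$ and $I\bar I=a^{-1}\OO$. The
same holds in $E_p$, where invertible ideals are principal.

\begin{defn}
Let $\JJ$ be the set of lattices $J\subset E$ of discriminant $D$ with
$JJ\subset J$. Let $X$ be the group of continuous characters
$\chi\colon\A_E^\times/E^\times\A_\Q^\times\to\mu_3$, and write $\chi_p$ for the
restriction of $\chi$ to $E_p^\times$. For a lattice
$\lambda\OO_p\subset E_p$ with multiplier ring $\OO_p$, put
\[
\chi_p(\lambda\OO_p)=\begin{cases}
\chi_p(\lambda)&\text{if $\chi_p$ is trivial on $\OO_p^\times$},\\
0&\text{otherwise}.\end{cases}
\]
For a lattice $J\subset E$, put $\chi(J)=\prod_p\chi_p(J\otimes\Z_p)$.
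\end{defn}

The condition $JJ\subset J$ means $J\subset\OO(J)$. So each $J\in\JJ$ lies in
$\OO_E$ with index $\sqrt{D/d_E}$, and $\JJ$ is finite. For an order $\OO$ of
$E$, the class group $\Pic\OO$ is the quotient of $\A_E^\times$ by
$E^\times(E\otimes\R)^\times\prod_p(\OO\otimes\Z_p)^\times$. This subgroup
contains $\A_\Q^\times$, and every element of $(E\otimes\R)^\times$ is a cube.
Hence the homomorphisms $\Pic\OO\to\mu_3$ are the $\chi\in X$ which are trivial
on every $(\OO\otimes\Z_p)^\times$. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_{\chi\in X}\chi(J)=\#\{C\in\Pic\OO(J)\mid C^3=[J]\}.
\end{equation}

We first treat $L_2$. The parametrization in the next proof goes back to
Eisenstein. See \cite{nakagawa}, \cite[Theorem 13]{bhargava}, \cite{od1} and
\cite[Section 3]{gao} for other versions.

\begin{prop}\label{prop:h2}
$\displaystyle h_2(D)=3^{r}\sum_{\chi\in X}\sum_{J\in\JJ}\chi(J)$.
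\end{prop}

\begin{proof}
Put $t(z)=(z-\bar z)/\tau\in\Q$. For a lattice $I=\Z\alpha+\Z\beta$ put
$\nu(I)=|t(\alpha\bar\beta)|$, so that $I$ has discriminant $\nu(I)^2D$. On
invertible ideals of an order $\OO$, the ratio $\nu(I)/\nu(\OO)$ is the ideal
norm, and so is multiplicative.

\emph{Rational forms.} Consider triples $(\delta,\alpha,\beta)\in E^3$ with
\begin{equation}\label{eq:normal}
\N(\delta)\,t(\alpha\bar\beta)^3=1 .
\end{equation}
The group $E^\times$ acts on them by
$(\delta,\alpha,\beta)\mapsto(\lambda^{-3}\delta,\lambda\alpha,\lambda\beta)$.
We claim that
\begin{equation}\label{eq:form}
x=t\bigl(\delta(\alpha u+\beta v)^3\bigr)
\end{equation}
is a bijection from the $E^\times$-orbits onto $\{x\in V_\Q\mid P(x)=-27D\}$.

Over $\overline\Q$, a form with $P\neq0$ is a sum $y_1+y_2$ of two cubes
$y_j=\ell_j^3$ of independent linear forms. The set $\{y_1,y_2\}$ is unique,
because the Hessian is a nonzero multiple of $\ell_1\ell_2$. The number
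$[y_1,y_2]=\det(\ell_1,\ell_2)^3$ depends only on $y_1,y_2$, changes sign when
they are exchanged, and satisfies $P(y_1+y_2)=-27[y_1,y_2]^2$. Fix $\sqrt D$. If
$P(x)=-27D$, exactly one ordering has $[y_1,y_2]=-\sqrt D$. Therefore $x$ is
rational if and only if the Galois group permutes $y_1,y_2$ as it permutes
$\sqrt D,-\sqrt D$. This says that $y_1,y_2$ are the images of one form $y$ over
$E$ under $\tau\mapsto\pm\sqrt D$. As $y_1,y_2$ are nonzero cubes, we can write
$y=\tau^{-1}\delta(\alpha u+\beta v)^3$, uniquely up to the action of
$E^\times$. Then $x=y+\bar y$ is \eqref{eq:form}, and
$[y_1,y_2]=-\N(\delta)t(\alpha\bar\beta)^3\sqrt D$. This proves the claim.

The group $\Gamma$ acts on the triples by change of the basis $\alpha,\beta$,
compatibly with \eqref{eq:form}. The actions of $\Gamma$ and $E^\times$ are free
and commute. By \eqref{eq:normal}, the $\Gamma$-orbits of triples are the pairs
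$(\delta,I)$, with $I=\Z\alpha+\Z\beta$, such that $|\N(\delta)|\nu(I)^3=1$.
Hence the $\Gamma$-orbits of forms correspond to the $E^\times$-orbits of such
pairs, with isomorphic stabilizers.

\emph{Integrality.} Let $\OO=\OO(I)=\Z+\Z\theta$ and put
\[
J=\nu(\OO)\,\delta I^3 .
\]
Then $\OO(J)=\OO$ and $\nu(J)=|\N(\delta)|\nu(I)^3$. So the condition on
$(\delta,I)$ says that $J$ has discriminant $D$. Expanding \eqref{eq:form}, we
see that $x\in L_2$ if and only if $t(\delta I^3)\subset\Z$. Since $t(1)=0$ and
$t(\theta)=\pm\nu(\OO)$, we have $\{z\mid t(z\OO)\subset\Z\}=\nu(\OO)^{-1}\OO$.
Thus $x\in L_2$ if and only if $J\subset\OO$, that is, $J\in\JJ$.

\emph{Counting.} Fix $J\in\JJ$ and put $\OO=\OO(J)$. The class of $I$ can be any
$C\in\Pic\OO$ with $C^3=[J]$. Once $I$ is chosen in $C$, the element $\delta$
runs over a coset of $\OO^\times$, on which $\lambda\in\OO^\times$ acts by
$\lambda^{-3}$. So $C$ contributes
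\[
\frac{[\OO^\times:(\OO^\times)^3]}{\#\{\lambda\in\OO^\times\mid\lambda^3=1\}}=3^r
\]
to $h_2(D)$, because $\OO^\times$ has rank $r$. Now apply \eqref{eq:orth}.
\end{proof}

We turn to $L_1$. For a given prime $p$, let $\OO_0$ be the maximal order of
$E_p$. The orders of $E_p$ are the rings $\OO_m=\Z_p+p^m\OO_0$ with $m\geq0$.
Let $c_p=c_p(\chi)$ be the least $m$ such that $\chi_p$ is trivial on
$\OO_m^\times$.

The next lemma is essentially due to Hasse \cite{hasse}. We derive it from two
standard results \cite[Chapters VI and VII]{neukirch}. First, the Artin map
identifies the characters of finite order of the idele class group of a number
field with those of its absolute Galois group. It is compatible with
automorphisms of the field, with localization and with conductors. Second, the
absolute discriminant of an \'etale $\Q$-algebra is the Artin conductor of its
permutation representation, and $\Ind_E^\Q\chi$ has conductor
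$|d_E|\N(\mathfrak f)$, where $\mathfrak f$ is the conductor of $\chi$.

\begin{lem}\label{lem:cft}
There is a surjection $\chi\mapsto K_\chi$ from $X$ to the isomorphism classes
of \'etale cubic $\Q$-algebras with discriminant in $D(\Q^\times)^2$, whose
fibers are the sets $\{\chi,\chi^{-1}\}$, such that:
\begin{enumerate}
\item $\#\{\chi,\chi^{-1}\}\cdot\#\Aut K_\chi=2\cdot3^{r'}$;
\item $K_\chi\otimes\Q_p$ is $\Q_p\times E_p$ if $\chi_p=1$, and is a field
otherwise;
\item $\disc K_\chi=d_E\prod_pp^{2c_p}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_1=\Q\times E$, and let $\chi\neq1$. A cubic character of
$\A_E^\times/E^\times$ is trivial on $\A_\Q^\times$ if and only if
$\chi(\bar z)=\chi(z)^{-1}$ for all $z$. If $E$ is a field, this says that the
cyclic cubic extension of $E$ defined by $\chi$ is an $S_3$-extension of $\Q$,
and we let $K_\chi$ be a cubic subfield. If $E=\Q\times\Q$, it says that
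$\chi=(\psi,\psi^{-1})$, and we let $K_\chi$ be the cyclic cubic field of
$\psi$. This gives the surjection and (1).

In all cases the permutation representation of $K_\chi$ is
$1\oplus\Ind_E^\Q\chi$, where $\Ind_E^\Q\chi$ means $\psi\oplus\psi^{-1}$ if
$E=\Q\times\Q$. A decomposition group at $p$ fixes a nonzero vector of
$\Ind_E^\Q\chi$ if and only if $\chi_p=1$. So $K_\chi\otimes\Q_p$ fails to be a
field exactly in that case. It is then $\Q_p$ times a quadratic algebra, which
must be $E_p$ in view of the discriminant. This is (2).

Finally, $\disc K_\chi=d_E\N(\mathfrak f)$. The ideal $\mathfrak f$ is stable
under conjugation and its norm is a square, so it is generated by a rational
integer. Since $\OO_m^\times=\Z_p^\times(1+p^m\OO_0)$ for $m\geq1$ and $\chi_p$
is trivial on $\Z_p^\times$, this integer is $\prod_pp^{c_p}$.
\end{proof}

We also use the Delone--Faddeev correspondence \cite{df}, in the following form
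\cite[Section 3]{od1}. Let $Z$ be a principal ideal domain. To a cubic ring $R$
over $Z$ with a basis of $R/Z$, attach its index form
$\xi\mapsto1\wedge\xi\wedge\xi^2$ on $R/Z$. This is a bijection from isomorphism
classes of such based rings to binary cubic forms over $Z$. It preserves
discriminants and is compatible with extension of scalars and with
$\mathrm{GL}_2(Z)$. It identifies $\Aut R$ with the stabilizer of the form.

\begin{prop}\label{prop:h1}
Let $n(K)$ be the number of orders of discriminant $D$ in $K$. Then
$\displaystyle h_1(D)=3^{-r'}\sum_{\chi\in X}n(K_\chi)$.
\end{prop}

\begin{proof}
Since $\Gamma$ has index $2$ in $\mathrm{GL}_2(\Z)$, we have
$h_1(D)=\sum_R2/\#\Aut R$, summed over the classes of cubic rings of
discriminant $D$. The classes with $R\otimes\Q\cong K$ are the orbits of
$\Aut K$ on the orders of discriminant $D$ in $K$, and the stabilizer of $R$ is
$\Aut R$. Hence $h_1(D)=\sum_K2n(K)/\#\Aut K$. Now use Lemma \ref{lem:cft} (1).
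\end{proof}

The two formulas agree term by term.

\begin{prop}\label{prop:key}
For every $\chi\in X$ we have
$\displaystyle n(K_\chi)=\sum_{J\in\JJ}\chi(J)$.
\end{prop}

\begin{proof}
Write $D=d_EF^2$ with $F>0$. By Lemma \ref{lem:cft} (3), the orders counted on
the left are those of index $F/\prod_pp^{c_p}$ in the maximal order. If
$F\notin\Z$, both sides vanish. Otherwise both sides are products of local
factors, because a lattice is determined by its completions, and being closed
under multiplication is a local condition. Fix $p$, and put $n=\ord F$, $c=c_p$
and $K_p=K_\chi\otimes\Q_p$. We must show that $Y=Y'$, where
\[
Y=\#\{\text{orders of index $p^{n-c}$ in }K_p\},\qquad
Y'=\sum_{\substack{J\subset\OO_0,\ JJ\subset J\\ [\OO_0:J]=p^n}}\chi_p(J).
\]

If $\chi_p=1$, then $c=0$ and $K_p=\Q_p\times E_p$. An order of this algebra is
$\Z_p\cdot1\oplus J$, where $J\subset E_p$ is the kernel of its projection to
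$\Q_p$. Any lattice $J$ with $JJ\subset J$ occurs, and the index of the order is
$[\OO_0:J]$. Thus $Y=Y'$.

Now let $\chi_p\neq1$, so that $K_p$ is a field. If $c\geq1$, it is totally
ramified by Lemma \ref{lem:cft} (3). If $c=0$, then $\chi_p$ is a character of
order $3$ of $E_p^\times/\Q_p^\times\OO_0^\times$. This group has order at most
$2$ when $E_p$ is a field. So $E_p=\Q_p\times\Q_p$, and $K_p$ is unramified by
Lemma \ref{lem:cft} (3). Put $\sigma(k)=\sum_{0\leq i\leq k}p^i$. This is the
number of sublattices of index $p^k$ in $\Z_p^2$, and is $0$ for $k<0$. We show
that both $Y$ and $Y'$ equal
\begin{equation}\label{eq:value}
\sigma\bigl(\lfloor(n-c)/3\rfloor\bigr)\quad\text{if }c\geq1,\qquad
\sigma\bigl(n-2\lceil n/3\rceil\bigr)\quad\text{if }c=0 .
\end{equation}

\emph{Computation of $Y$.} Put $l=n-c$. We may assume $l\geq0$. The maximal
order of $K_p$ is $R=\Z_p[\theta]$, where $\theta$ is a uniformizer if $c\geq1$
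and lifts a generator of the residue field if $c=0$. In a suitable basis of
$R/\Z_p$, its index form is $f(u,v)=\N(u-\theta v)$. Hence
\[
\ord f(u,v)=\min(3\ord u,\ 3\ord v+e),\qquad e=\min(c,1).
\]
Let $\Lambda\subset R/\Z_p=\Z_p^2$ be a sublattice of index $p^l$, spanned by
the rows $\alpha,\beta$ of a matrix $g$. Its preimage in $R$ is a ring if and
only if $gf$ is integral. Indeed, if the preimage is a ring, then $gf$ is its
index form. If $gf$ is integral, it defines an order of $K_p$ with image
$\Lambda$ in $K_p/\Q_p$, and this order lies in $R$.

By Hensel's lemma, an irreducible form over $\Q_p$ is integral as soon as its
two outer coefficients are \cite[II, (4.7)]{neukirch}. For $gf$ these are
$f(\alpha)/\det g$ and $f(\beta)/\det g$. So the condition is that $\Lambda$ lie
in the lattice
\[
\{(u,v)\mid\ord f(u,v)\geq l\}
=p^{\lceil l/3\rceil}\Z_p\times p^{\lceil(l-e)/3\rceil}\Z_p .
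\]
Therefore $Y=\sigma\bigl(l-\lceil l/3\rceil-\lceil(l-e)/3\rceil\bigr)$, which is
\eqref{eq:value}.

\emph{Computation of $Y'$.} The lattices in the sum are $J=\lambda\OO_m$, where
$\lambda\in\OO_m$ is taken modulo $\OO_m^\times$ and $n=m+\ord\N(\lambda)$. For
$m\geq1$ the ring $\OO_m$ is local with maximal ideal $p\OO_{m-1}$ and residue
field $\F_p$. Hence
\[
\OO_m=p^m\OO_0\amalg\coprod_{0\leq i<m}p^i\OO_{m-i}^\times,\qquad
[\OO_{m-i}^\times:\OO_m^\times]=p^i\quad(0\leq i<m).
\]
The piece $p^i\OO_{m-i}^\times$ occurs when $m-i=n-3i$. It contributes $p^i$ if
$m-i\geq c$, and $0$ otherwise, since $\chi_p$ is then nontrivial on
$\OO_{m-i}^\times$. In total these pieces contribute
$\sigma(\lfloor(n-\max(c,1))/3\rfloor)$. If $c\geq1$, the pieces $p^m\OO_0$
contribute $0$, since $\chi_p$ is nontrivial on $\OO_0^\times$. This gives
\eqref{eq:value} for $c\geq1$.

If $c=0$, then $\chi_p(z_1,z_2)=\omega^{\ord z_1-\ord z_2}$ with $\omega$ of
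order $3$, and $[\OO_0^\times:\OO_m^\times]=\varphi(p^m)$, where $\varphi$ is
Euler's function. Put $q=\lfloor n/3\rfloor$. The pieces $p^m\OO_0$ contribute
\[
\sum_{m=0}^q\varphi(p^m)\sum_{\substack{i,j\geq0\\ i+j=n-3m}}\omega^{i-j}
=p^q,\quad -p^q,\quad 0
\]
for $n=3q$, $3q+1$, $3q+2$ respectively. Adding $\sigma(\lfloor(n-1)/3\rfloor)$
gives $Y'=\sigma(q)$, $\sigma(q-1)$, $\sigma(q)$ in the three cases. This is
\eqref{eq:value} for $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ON}]
Propositions \ref{prop:h2}, \ref{prop:h1} and \ref{prop:key} give
$h_2(D)=3^{r+r'}h_1(D)$. Since $r+r'$ is $1$ for $D>0$ and $0$ for $D<0$, this
is \eqref{eq:reflection} for $i=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:lattices}}\label{sec:prooflattices}

Let $e_1,\dots,e_4$ be the standard basis of $V_\Q$, and let $U\in\Gamma$ be the
substitution $x\mapsto x(u,u+v)$. An invariant lattice is stable under
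$W\colon x\mapsto x(v,-u)$, under $S=U-1$ and under $T=U+U^{-1}-2$. These
operators are also used in \cite[Section 5]{otw}. They are given by
\[
Wx=(-d,c,-b,a),\quad Sx=(b+c+d,2c+3d,3d,0),\quad Tx=(2c,6d,0,0).
\]

\begin{lem}\label{lem:six}
Every invariant lattice has a rational multiple lying between $6L_1$ and $L_1$.
\end{lem}

\begin{proof}
Scale the lattice $L$ so that the last coefficients of its elements form the
group $\Z$. By $W$, the first coefficients are integers too. By $S$ and $T$, so
are $b+c$ and $2c$ for all $x\in L$. Thus $2L\subset L_1$.

Choose $x\in L$ with $d=1$ and put $k=2c$, $y=Tx=ke_1+6e_2$. Then $L$ contains
$Sy=6e_1$ and $TWy=-12e_1+6ke_2$, hence $6ke_2$. Let $m=6/\gcd(k,6)$. Since
$6\mid mk$, the lattice $L$ also contains $my-mke_1=6me_2$. As $m$ is prime to
$k$, we get $6e_2\in L$. Applying $W$ gives $6L_1\subset L$. If $L\subset L_1$,
we are done.

Otherwise there is $z=(a,b,c,d)\in L$ with $2c$ odd. Then
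$3Tz\equiv3e_1\bmod6L_1$, so $3e_1,3e_4\in L$. Next,
\[
3Sz-dS(3e_4)=3(b+c)e_1+6ce_2
\]
shows that $3e_2\in L$. So $3L_1\subset L$, and $6L_1\subset2L\subset L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
By Lemma \ref{lem:six} we may assume $6L_1\subset L\subset L_1$. Dividing by $2$
or $3$ if possible, we may also assume that the images $M_2\subset L_1/2L_1$ and
$M_3\subset L_1/3L_1$ of $L$ are nonzero. They are invariant subspaces, and they
determine $L$ by the Chinese remainder theorem.

Suppose that some $x\in M_3$ has $(b,c)\neq(0,0)$. Using $W$ we may take
$c\neq0$. Then $Tx=2ce_1$ and $Sx=(b+c+d)e_1+2ce_2$, so $M_3$ contains $e_1,e_2$
and hence equals $L_1/3L_1$. Otherwise $M_3$ lies in the plane $L_2/3L_1$. On
this plane $W^2=-1$, so $W$ has no stable line over $\F_3$, and $M_3=L_2/3L_1$.

An element $\rho\in\Gamma$ of order $3$ permutes the linear forms $u,v,u+v$ over
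$\F_2$ cyclically. It therefore fixes $A$ pointwise and permutes the nonzero
elements of $B$ cyclically. So $1+\rho+\rho^2$ is the projection onto $A$ along
$B$, and $M_2=(M_2\cap A)\oplus(M_2\cap B)$. The second summand is $0$ or $B$.
The first is $0$, $A_0$ or $A$, because $W$ exchanges the two irreducible cubic
forms. Hence $M_2$ is one of $A\oplus B$, $A_0\oplus B$, $A_0$, $A$, $B$. These
are the images of $L_1,L_3,L_5,L_7,L_9$.

The ten pairs $(M_2,M_3)$ give the ten lattices of the theorem. They are
distinct, and none lies in $pL_1$ for any prime $p$, so no two are proportional.
\end{proof}

This proves part (1) of Theorem \ref{thm:main} and completes its proof.

\end{document}
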